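# Steiner Tree and Subset TSP in Hyperbolic Groups: A Dichotomy by Conformal Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner tree and subset TSP are solvable in polynomial time in regular tilings of the hyperbolic plane. We study them in arbitrary Gromov-hyperbolic graphs with a proper cocompact group action, such as Cayley graphs of hyperbolic groups and honeycombs of hyperbolic space. If the group virtually has no 2-torsion, their complexity is decided by the conformal dimension of the boundary. Both problems are NP-complete when this dimension exceeds 1, and solvable in $2^{n^{o(1)}}\mathrm{poly}(N)$ time otherwise. Here $n$ is the number of terminals and $N$ is the total length of the walks describing them.

Our algorithm is exponential only in the largest treewidth of a subgraph with $O(n)$ vertices. When the boundary is connected and has no local cut points, the resulting power of $n$ is optimal under non-uniform ETH. For honeycombs of $\mathbb H^d$ with $d\ge3$ we obtain running time $2^{O(n^{1-1/(d-1)})}\mathrm{poly}(N)$, and the power of $n$ is optimal under ETH.

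## 1 Introduction

Negative curvature often makes optimization easier. Steiner tree is NP-hard in the square grid [14], but Kisfaludi-Bak, Poon and van Wordragen [20] showed that both Steiner tree and subset TSP take polynomial time in every regular tiling of $\mathbb H^2$. They prove that an optimal solution lies in the convex hull of the $n$ terminals, and that this hull has treewidth $O(\log n)$. Both steps use planarity as well as hyperbolicity, so it is not clear which property is responsible.

**Periodic hyperbolic graphs.** A *periodic hyperbolic graph* is a connected, locally finite, Gromov-hyperbolic graph $X$ on which a group $G$ acts with finite vertex stabilizers and finitely many vertex orbits. Examples are the regular tilings of $\mathbb H^2$, the graphs of compact regular honeycombs such as $\{4,3,5\}$ in $\mathbb H^3$, and all Cayley graphs of hyperbolic groups.

The graph $X$ is fixed. An instance is a set $K$ of $n$ terminals, given by walks of total length $N$ from a base vertex. *Steiner tree* asks for a smallest tree containing $K$, and *subset TSP* for a shortest closed walk visiting $K$.

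**Question 1.** In which periodic hyperbolic graphs are Steiner tree and subset TSP NP-hard?

The question also arises in group theory, since word length in the lamplighter group $(\mathbb Z/2)\wr G$ is a traveling salesman problem in $G$ [27]. For abelian $G$, hardness comes from a subgroup $\mathbb Z^2$ [18]. A hyperbolic group has no such subgroup.

**Treewidth and conformal dimension.** Let $\mathrm{tw}_X(n)$ be the largest treewidth of a subgraph of $X$ with at most $n$ vertices. Up to constants, this is the separation profile of Benjamini, Schramm and Timár [3, 12]. It is logarithmic for $\mathbb H^2$ and has order $n^{1-1/(d-1)}$ for $\mathbb H^d$ with $d\geq3$.

The *conformal dimension* of the boundary $\partial X$ is the infimal dimension of an Ahlfors regular metric quasisymmetric to a visual metric. We write $Q$ for the maximum of this number and $1$. For $\mathbb H^d$ we have $Q=d-1$. Hume, Mackay and Tessera [16] proved that $\mathrm{tw}_X(n)=O(n^{1-1/Q+\varepsilon})$. Polynomial lower bounds on the profile were recently obtained in [15, 4].

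Large treewidth does not by itself make our problems hard. A reduction cannot delete vertices or assign weights, and every shortcut in $X$ is available to the solution. It also has no control over the local structure of $X$, which changes with the generating set.

**Question 2.** Can an algorithm beat the treewidth of the subgraphs of $X$?

**Our contribution.** We begin with an algorithm that needs no planarity.

**Theorem 1.** *In every periodic hyperbolic graph $X$, Steiner tree and subset TSP can be solved in $2^{O(\mathrm{tw}_X(O(n)))}\cdot N+\mathrm{poly}(N)$ time.*

This is polynomial whenever the profile is logarithmic. That covers all Cayley graphs of surface groups, planar or not, and the surface amalgams of [15, Theorem 1.17]. For a fixed tiling it recovers the term $\mathrm{poly}(n)\cdot N$ of [20], with a larger additive term.

Our main result answers Question 1. Its hypothesis holds for all torsion-free hyperbolic groups and all linear ones, including reflection groups.

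**Theorem 2.** *Let $X$ be a periodic hyperbolic graph whose group has a finite-index subgroup with no element of order two.*

1. *If $Q>1$, then Steiner tree and subset TSP in $X$ are NP-complete.*
2. *If $Q=1$, then both can be solved in $2^{n^{o(1)}}\mathrm{poly}(N)$ time, so neither is NP-hard unless ETH fails.*

Thus NP-hardness is a quasi-isometry invariant in this class, assuming ETH. It is also the typical case, since random hyperbolic groups have Menger curve boundary [10] and hence $Q>1$ [24]. Part 1 implies that word length in $(\mathbb Z/2)\wr G$ with the standard generators is NP-hard for these groups whenever $Q>1$.

Next we answer Question 2 when the boundary has no local cut points. No assumption on torsion is needed here.

**Theorem 3.** *Let $X$ be a periodic hyperbolic graph whose boundary is nonempty, connected and without local cut points. Let $\tau=\limsup_n \log \mathrm{tw}_X(n)/\log n$ and $\varepsilon>0$. Both problems can be solved in $2^{O(n^{\tau+\varepsilon})}\mathrm{poly}(N)$ time. Under non-uniform ETH, neither can be solved in $2^{O(n^{\tau-\varepsilon})}\mathrm{poly}(N)$ time.*

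For cocompact lattices in complex hyperbolic spaces and in Bourdon buildings, $\tau=1-1/Q$ [16, Theorem 1.12]. The buildings give optimal exponents that are dense in $(0,1)$. For real hyperbolic space the ordinary ETH suffices.

**Corollary 4.** *Let $G$ be a cocompact lattice in the isometry group of $\mathbb H^d$, $d\ge3$. For instance, $X$ may be the graph of a compact regular honeycomb. Both problems are NP-complete in $X$ and can be solved in $2^{O(n^{1-1/(d-1)})}\mathrm{poly}(N)$ time. Under ETH, the power of $n$ cannot be lowered.*

Our lower bounds encode Vertex Cover by long cycles of terminals that are far apart except at certain junctions. The encoding adapts the idea of Garey and Johnson [14], and tolerates an additive error at every junction. The main work is to place the cycles in $X$. We draw them with overlaps, and then remove the overlaps by random detours in the boundary.

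Barrett and Hume [2] convert drawings of constant congestion into thick embeddings in universal covers of compact manifolds of dimension at least three. Kisfaludi-Bak [19] obtains lower bounds in $\mathbb H^d$ from Euclidean instances placed in a horosphere. Neither a manifold nor a grid is available to us in general. Our detours are instead a randomized relative of Mackay's construction of many disjoint arcs [24].

We do not prove hardness for all groups with $Q>1$ when 2-torsion is present. We also do not decide which graphs with $Q=1$ admit polynomial algorithms.

## 2 Preliminaries

**Hyperbolic graphs and their boundaries.** We use standard facts from [7, Part III]. Fix a base vertex $o$, and write $|v|=\mathrm{dist}(o,v)$ and $(u|v)=\frac12(|u|+|v|-\mathrm{dist}(u,v))$. Hidden constants depend only on $X$, $G$ and the subgroup fixed below, unless subscripts say otherwise.

Fix a rational $a>1$ sufficiently close to $1$. Give each vertex $v$ the *weight* $a^{-|v|}$, and each edge the larger weight of its endpoints. The resulting path metric $\varrho$ extends to a visual metric on $\partial X$, and
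$$\varrho(u,v)=\Theta(a^{-(u|v)})\qquad\text{for } u\ne v,$$
uniformly in the base vertex [6, Chapter 4]. Balls $B(z,r)$ are open and refer to $\varrho$. We need three standard consequences.

- **(F1)** The weight of a geodesic is at most a constant times the weight of its heaviest vertex.
- **(F2)** Let $w\le r$. Two vertices of weight at least $w$ with $\varrho$-distance at most $r$ are at distance $O(1+\log(r/w))$ in $X$. Hence a ball of radius $r$ contains $O((r/w)^D)$ such vertices for a constant $D$, and $\partial X$ is doubling.
- **(F3)** For $z\in\partial X$, let $z[j]$ be the vertex at depth $j$ on a fixed geodesic ray from $o$ to $z$. Then
$$\mathrm{dist}(z[j],z'[j'])=j+j'-2\min\{j,\,j',\,\log_a(1/\varrho(z,z'))\}\pm O(1).$$

**Rigid subgroups.** Call a quasiconvex subgroup $H\le G$ *rigid* if its boundary is nonempty, connected and without local cut points. Its limit set $Z\subseteq\partial X$ is quasisymmetric to $\partial H$. By [24, proof of Corollary 1.2], $Z$ is annularly linearly connected. That is, for some $L\ge2$:

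- **(A)** Any $z,z'\in Z$ are joined by a path in $Z$ within distance $L\varrho(z,z')$ of $z$. Any two points at distance $r$ from $p\in Z$ are joined by a path in $Z$ whose distance from $p$ stays in $[r/L,Lr]$.

We use the following known results.

**Theorem 5.**

1. *For every $\varepsilon>0$, we have $\mathrm{tw}_X(n)=O_\varepsilon(n^{1-1/Q+\varepsilon})$* [16, Theorem 6.1].
2. *If $G$ virtually has no 2-torsion and $Q>1$, then $G$ has a rigid subgroup* [8; 15, Corollary 1.14].

**Treewidth.** Suppose a graph has $t$ vertices, all from $X$, and its edges join vertices at distance $O(1)$ in $X$. Then its treewidth is $O(\mathrm{tw}_X(O(t)))$. To see this, replace the edges by geodesics, decompose the resulting subgraph of $X$, and put $u$ in every bag that meets a geodesic starting at $u$. The same argument shows that quasi-isometric graphs of bounded degree have the same profile up to constants.

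**Input representation and computational model.** Walks are encoded using a fixed finite description of $X$ as a union of $G$-orbits. The word problem and geodesic words in $G$ are computable in polynomial time [13]. We can therefore list neighbors and compare vertices of $X$ in polynomial time. A geodesic of $X$ is found by breadth-first search in a bounded neighborhood of the image of a geodesic word. In particular, the decision versions of both problems are in NP.

The Exponential Time Hypothesis (ETH) implies that 3-SAT with $m_0$ clauses cannot be solved in $2^{o(m_0)}$ time [17]. By *non-uniform ETH* we mean that, for some $c_0>0$ and all large $m_0$, this problem has no circuits of size $2^{c_0m_0}$.

## 3 Bounding the Treewidth around the Terminals

Choose a geodesic from $o$ to each terminal, and call their union the *cone* of $K$. The cone is quasiconvex and has at most $N+1$ vertices. Every geodesic between terminals stays within distance $O(1)$ of it, and hence so does every optimal tour. The corresponding statement for trees is proved in Appendix A.

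**Lemma 6.** *Every minimum Steiner tree of $K$ lies within distance $O(1)$ of the cone.*

Let $X_K$ be the subgraph induced by a neighborhood of the cone whose constant radius is large enough for both problems. It has $O(N)$ vertices. We bound its treewidth using a variant of the layering partition [9].

**Lemma 7.** *The graph $X_K$ has treewidth $O(\mathrm{tw}_X(O(n)))$.*

*Proof.* For each vertex $u$ of $X_K$, choose a terminal $t(u)$ whose geodesic passes within distance $O(1)$ of $u$. Then $\varrho(u,t(u))=O(a^{-|u|})$. So there is a constant $\Lambda$ such that adjacent vertices with $|u|\le|u'|$ satisfy $\varrho(t(u),t(u'))\le\Lambda a^{-|u|}$.

For each $j\ge0$, partition $K$ into classes by joining terminals at $\varrho$-distance at most $\Lambda a^{-j}$ and taking components. These partitions are nested, so the pairs $(j,A)$ with $A$ a class at level $j$ are the nodes of a forest. Assign $u$ to the node at level $|u|$ whose class contains $t(u)$. Adjacent vertices are assigned to equal or adjacent nodes.

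Call $(j,A)$ *small* if $A$ has $\varrho$-diameter at most $a^{-j}$, and *big* otherwise. By (F2), the vertices assigned to a small node have diameter $O(1)$ in $X$.

We claim that only $O(n)$ vertices are assigned to big nodes. Order the terminals as $x_1,\dots,x_n$ so that each is farthest from its predecessors, and let $\rho_i$ be that distance, with $\rho_1=\infty$. Suppose $u$ is assigned to a big node $(j,A)$. Following a chain in $A$ from $t(u)$, we find a terminal $y$ with
$$a^{-j}/2<\varrho(t(u),y)\le(\Lambda+1)a^{-j}.$$
Every terminal is within $a^{-j}/8$ of the prefix $\{x_i:\rho_i\ge a^{-j}/8\}$. Thus $t(u)$ and $y$ have different nearest points in this prefix. The later of these two points, say $x_i$, satisfies $\rho_i=\Theta(a^{-j})$ and $\varrho(u,x_i)=O(a^{-j})$. Each $i$ allows $O(1)$ values of $j$ and, by (F2), $O(1)$ vertices $u$. This proves the claim.

Turn the vertex set of each small node into a clique. The resulting graph is a clique-sum of two kinds of pieces. The first kind consists of the vertices of one small node or two adjacent small nodes, and has bounded size. The second consists of the vertices of a component of big nodes, together with their neighbors. Such a piece has $O(n)$ vertices, and its edges have length $O(1)$ in $X$. The observation in Section 2 finishes the proof. ∎

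*Proof of Theorem 1.* Construct $X_K$ in $\mathrm{poly}(N)$ time. It contains an optimal solution by Lemma 6 and the remark before it. For a graph with $O(N)$ vertices and treewidth $w$, a decomposition of width $O(w)$ can be found in $2^{O(w)}N$ time [21]. Both problems can then be solved within the same bound [5; 22, Appendix D]. Apply Lemma 7. ∎

## 4 Encoding Vertex Cover by Cycles

Let $F$ be a graph with $m$ vertices, maximum degree three and no isolated vertices. Let $\mathrm{vc}(F)$ be its vertex cover number, and put
$$\Phi=|E(F)|+\mathrm{vc}(F)=O(m).$$
We use the index set $I=E(F)\cup\{0\}$. For a vertex $v$, let $S_v$ consist of $0$ and the edges at $v$. A subset of $I$ is *local* if it is contained in some $S_v$. Local sets have at most four elements.

**Definition 8.** Let $R\ge\kappa+2$ and $\Delta=400R^2$. An *$(R,\kappa)$-model* of $F$ is a family $(C_i)_{i\in I}$ of induced cycles in $X$ with the following properties.

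- **(M1)** Distinct cycles are at distance at least $2R-\kappa$.
- **(M2)** For each vertex $v$ of $F$, some vertex $x_v$ of $X$ is within distance $R+\kappa$ of every $C_i$ with $i\in S_v$.
- **(M3)** The indices of the cycles met by any set of diameter less than $\Delta$ form a local set.

The terminals of a model are all $n$ vertices of its cycles.

**Lemma 9.** *The minimum Steiner tree of a model has length $n+R\Phi\pm O_\kappa(m)$, and its shortest tour has length $n+2R\Phi\pm O_\kappa(m)$. The error terms do not depend on $R$.*

*Proof.* Let a minimum Steiner tree have $y$ non-terminals, so that its length is $n+y-1$. Let a shortest tour $W$ have length $n+x$. It suffices to prove
$$y\le(R+\kappa)\Phi,\qquad x\le 2(y+|E(F)|),\qquad x\ge(2R-\kappa-2)\Phi. \tag{1}$$

For the first inequality, take a minimum vertex cover. Join $x_v$ to $C_0$ for each $v$ in the cover. For each edge $f$, join $C_f$ to $x_v$ for an endpoint $v$ in the cover. These $\Phi$ paths connect all cycles, and each has length at most $R+\kappa$.

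For the second inequality, add the cycles to the Steiner tree and contract each of them. A spanning tree of the result has $y+|E(F)|$ edges. Doubling these edges and adding the cycles gives a connected Eulerian multigraph.

For the third inequality, write $x=x_1+x_2$. Here $x_1$ counts the visits of $W$ to non-terminals, and $x_2$ counts its repeated visits to terminals. The cycles are induced and pairwise non-adjacent. So between consecutive visits to terminals, $W$ either uses one cycle edge or makes a *jump* through at least one non-terminal. There are at most $x_1$ jumps, of total length at most $2x_1$.

Call a cycle edge *even* if $W$ uses it an even number of times, possibly zero. Each terminal has even degree in $W$ and is incident to exactly two cycle edges. Hence the jumps together with one copy of each even edge form a multigraph with all degrees even. Decompose it into closed trails, viewed as closed walks in $X$.

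These walks are short in total. Mark every terminal that is visited more than once or is an end of a jump. At most $2x_1+x_2$ terminals are marked. If an unmarked terminal is incident to an even edge, then $W$ enters and leaves it along the same edge, so one of its neighbors on the cycle is marked. There are therefore at most $4(2x_1+x_2)$ even edges, and the walks have total length at most $10x$.

For each walk that meets at least two cycles, record the set $S\subseteq I$ of their indices. Every jump belongs to a walk, so the recorded sets form a connected hypergraph on $I$. Thus $\sum_S(|S|-1)\ge|E(F)|$. We obtain a vertex cover by taking one vertex for each local $S$, and one endpoint of each edge in each non-local $S$. Therefore
$$\Phi\le\sum_S|S|+\sum_{S\text{ non-local}}|S|. \tag{2}$$

A walk with set $S$ contains at least $|S|$ jumps between different cycles. By (M1), each of them makes at least $2R-\kappa-1$ visits to non-terminals. So the first sum in (2) is at most $x/(2R-\kappa-1)$.

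A walk with non-local $S$ has length $\ell>\Delta$ by (M3). It splits into at most $2\ell/\Delta$ stretches of diameter less than $\Delta$, and each stretch meets at most four cycles. Thus $|S|\le8\ell/\Delta$, and the second sum is at most $80x/\Delta$. Altogether,
$$\Phi\le\frac{x}{2R-\kappa-1}+\frac{x}{5R^2}\le\frac{x}{2R-\kappa-2}.$$
This proves (1). ∎

## 5 Untangling Wirings

Fix a rigid subgroup $H$ with limit set $Z$, and a Cayley graph $Y$ of $H$.

Let $\Gamma_F$ be the following multigraph on the vertices of $F$. It has two parallel edges for each edge of $F$, and one further cycle through all vertices. So $\Gamma_F$ is a union of edge-disjoint cycles indexed by $I$. The cycles through $v$ are those indexed by $S_v$, and all degrees are at most eight.

Let $U$ be a connected set of $V$ vertices of $Y$ containing the identity. A *wiring* of $\Gamma_F$ in $U$ maps its vertices into $U$, and its edges to simple paths in $U$ between the corresponding images. Paths of length zero are allowed. The wiring has *congestion* $c\geq2$ if every vertex lies on at most $c$ of the paths.

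**Proposition 10.** *There are constants $\kappa$ and $b$ such that the following holds for every sufficiently large $R$ and every $\eta\in(0,1]$. If $\Gamma_F$ has a wiring of congestion $c$ in $U$, then $F$ has an $(R,\kappa)$-model in $X$ with $O_{R,\eta}(c^bV^{1+b\eta})$ vertices.*

*The model is computed from the wiring by a circuit of size $\mathrm{poly}(cV)$ that depends only on $U$, $c$, $R$ and $\eta$. If $U$ has radius $O(\log(cV))$, it is computed in deterministic time $\mathrm{poly}(cV)$.*

It is essential that $\kappa$ does not depend on $R$. We construct the model in two steps, and treat the computational claims in Appendix B. Both steps use the following tool.

**Lemma 11 (Detours).** *Let $\gamma$ be a path in $Z$ and let $r>0$. Let $P\subseteq Z$ be a set of points that are pairwise more than $2Lr$ apart, and more than $r$ from the ends of $\gamma$. Then some path with the same ends stays within distance $2Lr$ of $\gamma$ and avoids $B(p,r/L)$ for all $p\in P$.*

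*Proof.* Treat the points of $P$ one at a time. If the path comes within distance $r$ of $p$, use (A) to replace the part between the first and last such times. The new part stays within $Lr$ of $p$, so it is more than $r$ from the other points of $P$. ∎

The first step moves the wiring to the boundary and makes its congestion constant. The wiring may reach different depths in different directions, so congestion is measured at a scale that varies over $Z$.

**Definition 12.** A *$\mu$-layout* consists of a function $s\colon Z\to(0,\infty)$, a subdivision $\Gamma'$ of $\Gamma_F$ in which every edge is subdivided, and a map $\pi$ from the vertices of $\Gamma'$ to $Z$. We require that:

- the maximum and the Lipschitz constant of $s$ are below a sufficiently small constant depending only on $Z$;
- adjacent vertices $u,u'$ satisfy $\varrho(\pi u,\pi u')\le5s(\pi u)$;
- each ball $B(z,s(z))$ contains the images of at most $\mu$ vertices.

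**Lemma 13 (Spreading).** *A wiring as in Proposition 10 yields an $O_\eta(1)$-layout with $O_\eta(c^bV^{1+b\eta})$ vertices, for a constant $b$.*

*Proof.* For $g\in H$, put $r_g=\frac12\mathrm{diam}(Z)\,a^{-|go|}$. By quasiconvexity, there is $z_g\in Z$ whose ray passes within distance $O(1)$ of $go$. Adjacent $g,g'$ satisfy $r_{g'}=\Theta(r_g)$ and $\varrho(z_g,z_{g'})=O(r_g)$. By (F2), any ball of radius $O(r)$ contains $z_g$ for only $O(1)$ elements with $r_g\in[r,2r]$.

Let $\sigma>0$ be a constant determined below, and let $\omega_0>0$ be a small constant. Define
$$\omega=\omega_0\,(c^2V^\eta)^{-1/\sigma},\qquad s(y)=\omega\min_{g\in U}\big(r_g+\varrho(y,z_g)\big).$$
The function $s$ is $\omega$-Lipschitz. Let $\mathcal N\subseteq Z$ be maximal such that $\varrho(y,y')\ge s(y)$ for all distinct $y,y'\in\mathcal N$. The balls $B_y=B(y,2s(y))$ with $y\in\mathcal N$ cover $Z$.

**Size of the net.** We claim that $|\mathcal N|\le V\omega^{-O(1)}$. For $y\in\mathcal N$, put $\rho=s(y)/\omega$, and let $g$ attain the minimum defining $s(y)$. Follow a simple path in $U$ from $g$ to the identity. We have $r_g\le\rho=O(r_1)$, and consecutive radii are comparable. So some initial segment of the path has $\sum r_{g'}=\Theta(\rho)$. All its vertices $g'$ satisfy $r_{g'}=O(\rho)$ and $\varrho(y,z_{g'})=O(\rho)$.

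Let $y$ send the amount $r_{g'}/\rho$ to each of these vertices, which is $\Omega(1)$ in total. By doubling, a fixed $g'$ receives from at most $\omega^{-O(1)}$ net points for each dyadic range of $\rho$. Summing a geometric series over $\rho=\Omega(r_{g'})$ shows that it receives at most $\omega^{-O(1)}$. The claim follows.

**Random points.** A *random point near $g$* is obtained by choosing $u$ uniformly from $[0,r_g]$ and taking a point of $Z$ at distance $u$ from $z_g$. Such a point exists because $Z$ is connected. It lies in any given ball of radius $\rho$ with probability at most $2\rho/r_g$.

Independently choose a random point for each vertex of $\Gamma_F$, near its image, and for each inner vertex of each path of the wiring. Treat a path of length zero as one step from a vertex to itself. For every step $gg'$ of every path, we join the two corresponding points by a random path in $Z$, called an *arc*.

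**Random arcs.** Choose $r=\Theta(r_g)$ larger than the distance between the two ends, and start with a path given by (A). For $i=0,1,\dots$, put $r^{(i)}=r(4L)^{-2i}$ and modify the path as follows.

Take a maximal $r^{(i)}/(4L)$-separated subset of $Z$. Color it with $\chi=O(1)$ colors so that points of the same color are more than $2Lr^{(i)}$ apart. Pick a color uniformly at random. Apply Lemma 11 with radius $r^{(i)}$ to those points $p$ of this color that are more than $r^{(i)}$ from both ends and satisfy $s(p)\le r^{(i)}$. The process stops once $r^{(i)}<\min s$.

The final arc lies within distance $O(r_g)$ of $z_g$. All rounds after round $i$ together stay within $r^{(i)}/(4L)$ of the path produced in round $i$.

Fix $y\in\mathcal N$. Suppose that $r^{(i)}\ge4Ls(y)$ and that both ends are at least $2r^{(i)}$ from $y$. The colored point nearest to $y$ is then used in round $i$ with probability $1/\chi$. If it is used, the path after that round is at least $3r^{(i)}/(4L)$ from $y$. The final arc is then at least $r^{(i)}/(2L)$ from $y$, and misses $B_y$.

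Except with probability $O(\sqrt{s(y)/r_g})$, both ends are at least $\sqrt{s(y)r_g}$ from $y$. In that case $\Omega(\log(r_g/s(y)))-O(1)$ rounds satisfy the two conditions, and their colors are independent. So for a constant $\sigma>0$ depending only on $Z$,
$$\Pr[\text{the arc meets }B_y]=O\big((s(y)/r_g)^\sigma\big). \tag{3}$$

**Congestion.** If an arc starting near $g$ can meet $B_y$, then $\varrho(y,z_g)\le O(r_g)+2s(y)$. Since $s(y)\le\omega(r_g+\varrho(y,z_g))$, it follows that $\varrho(y,z_g)=O(r_g)$ and $s(y)=O(\omega r_g)$. Each dyadic range of $r_g$ thus contributes $O(1)$ elements $g$, each with at most $c$ arcs. Summing (3), the expected number of arcs meeting $B_y$ is $O(c\omega^\sigma)$. For small $\omega_0$, this is at most $(cV)^{-\eta}$.

An arc shares a random end with at most 14 other arcs, and arcs with no shared ends are independent. If $15t$ arcs meet $B_y$, then $t$ of them share no ends. This event has probability at most $(cV)^{-\eta t}$. Since $|\mathcal N|\le(cV)^{O(1)}$, we can choose $t=O(1/\eta)$ so that, with probability at least $1/2$, every $B_y$ meets fewer than $15t$ arcs.

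Fix such an outcome, and let $\pi$ send each vertex of $\Gamma_F$ to its random point. The arcs of an edge form a path in $Z$. Among the balls $B_y$ that this path meets, choose a sequence without repetitions that leads from one end to the other and in which consecutive balls intersect. Subdivide the edge once for each of these balls, and map the new vertices to their centers. Each net point is used $O(t)$ times, so doubling gives an $O_\eta(1)$-layout with $O_\eta(|\mathcal N|)$ vertices. ∎

The second step removes the remaining crossings by drawing nearby edges at different depths, as in a circuit board with several layers.

**Lemma 14 (Layering).** *There is a constant $\kappa$ such that, for every sufficiently large $R$, a $\mu$-layout with $t$ vertices yields an $(R,\kappa)$-model with $O_{\mu,R}(t)$ vertices.*

*Proof.* In this proof, constants hidden by $O(1)$ depend on neither $\mu$ nor $R$. We measure depth and closeness relative to $s$ by setting
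$$z\langle i\rangle=z\big[\lceil\log_a(1/s(z))\rceil+i\big],\qquad \lambda(z,z')=\max\Big\{0,\ \log_a\frac{\min\{s(z),s(z')\}}{\varrho(z,z')}\Big\}.$$
Since $s$ has small Lipschitz constant, (F3) gives, for $i,i'\ge0$,
$$\mathrm{dist}(z\langle i\rangle,z'\langle i'\rangle)\ \ge\ i+i'-2\min\{i,i',\lambda(z,z')\}-O(1). \tag{4}$$
Equality holds up to $O(1)$ when $\lambda(z,z')>0$. Let $\Delta'$ exceed $\Delta$ by a sufficiently large constant.

**Sites and ports.** Move each $\pi u$ by at most $s(\pi u)$ to a *site* $p_u$, so that distinct sites have $\lambda\le A$ for some $A=O_\mu(1)$. This can be done greedily. Indeed, by connectedness, $B(\pi u,s(\pi u))$ contains $k$ points pairwise at least $s(\pi u)/k$ apart for every $k$, and only $O(\mu)$ other sites are nearby.

Put $J=A+\Delta'$. A subdivision vertex has one *port*, namely its site. An original vertex $v$ gets two ports for each cycle through it. For $l=1,\dots,|S_v|$, take a port at distance $l\,a^{-J}s(p_v)$ from $p_v$, and a *twin* port at distance $a^{-J-R}s(p_v)$ from that port. Attach the two edges of the $l$-th cycle at $v$ to these two ports.

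Twins have $\lambda=J+R\pm O(1)$. Other pairs of ports at the same vertex have $\lambda=J\pm O(1)$. Ports at different vertices have $\lambda\le A+O(1)$.

**Tracks.** For each edge $f$ of $\Gamma'$, join its two ports by a path given by (A). This path has diameter $O(s)$, and $s$ varies by at most a factor of two near it. Apply Lemma 11 to the other nearby ports, with radius a small constant times $a^{-J-R}s$. We obtain a path $\gamma_f$ such that
$$\lambda(z,p)\le A'\quad\text{for all } z\in\gamma_f \text{ and all ports } p \text{ other than its ends},$$
where $J+R\le A'\le J+R+O(1)$.

Color the edges with colors $1,\dots,O(\mu)$ so that $\lambda=0$ between the paths of any two edges of the same color. For an edge $f$ of color $k$, put $i_f=A'+k\Delta'$. The *track* of $f$ is a neighborhood of radius $O(1)$ of $\{z\langle i_f\rangle:z\in\gamma_f\}$. The equality case of (4) lets us choose the radius so that every track is connected.

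**Columns and caps.** The *column* of a port $p$ is the path $\{p\langle i\rangle: J+R\le i\le\max_f i_f\}$. It meets the tracks of the edges attached to $p$.

The tops of twin columns are at distance $O(1)$, and we join them by a geodesic. By (4), the two columns are at distance at least two after their first $O(1)$ edges. Remove these initial edges from the columns, and call their union with the geodesic a *cap*. Each cap at $v$ has diameter $O(1)$ and lies within distance $R+O(1)$ of
$$x_v=p_v\langle J\rangle.$$

Inequality (4) gives the following bounds.

- Two tracks are at distance at least $\Delta$. Either their relative depths differ by at least $\Delta'$, or $\lambda=0$ between their paths.
- The track of $f$ is at distance at least $i_f-A'-O(1)\ge\Delta$ from all caps, and from all columns except those of its own two ports.
- Columns and caps at different vertices are at distance at least $2(J+R-A)-O(1)\ge\Delta$.
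- Columns and caps of different cycles at the same vertex are at distance at least $2R-O(1)$.

**Induced cycles.** Each index in $I$ now has a cyclic sequence of $\ell\ge4$ connected pieces, which are tracks, columns and caps. Consecutive pieces intersect, and all other pairs are at distance at least two.

Label each vertex of their union with the position in $\mathbb Z/\ell$ of a piece containing it. Along an edge of $X$, the label changes by at most one. Closed walks in the union therefore have a winding number, and a walk through the pieces in order has winding number one.

Split this walk at a repeated vertex or a chord, keep a part with nonzero winding number, and repeat. We end with an induced cycle that contains every label, and hence meets every cap of the sequence.

These cycles satisfy (M2) because they meet their caps. The four distance bounds give (M1). They also show that different cycles come closer than $\Delta$ only in the columns and caps of a common vertex, which gives (M3). Finally, each piece has diameter $O_{\mu,R}(1)$, and there are $O(t)$ pieces. ∎

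Lemmas 13 and 14 together give the model in Proposition 10.

## 6 Lower Bounds

We start from a standard consequence of the quasilinear PCP theorem [11] and the linear-size gap-preserving reductions of [26, 1].

**Theorem 15.** *There are $\gamma>0$ and a polynomial-time algorithm that maps a 3-CNF formula with $m_0$ clauses to an integer $k$ and a graph $F$ as in Section 4, with $m\le m_0\,\mathrm{polylog}(m_0)$ vertices. If the formula is satisfiable, then $\mathrm{vc}(F)\le k$. Otherwise $\mathrm{vc}(F)\ge k+\gamma m$.*

Take $\kappa$ from Proposition 10. Fix $R$ so large that $R\gamma m$ exceeds twice the error terms in Lemma 9. For either problem, comparing the optimum of an $(R,\kappa)$-model with an explicit threshold then decides satisfiability. It remains to supply wirings.

*Proof of Theorem 2.* Suppose $Q>1$. By Theorem 5, $G$ has a rigid subgroup. Map all of $\Gamma_F$ to the identity. This is a wiring with $V=1$ and $c=O(m)$, so Proposition 10 produces a model in deterministic polynomial time. Both problems are therefore NP-hard.

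Suppose $Q=1$. Then $\mathrm{tw}_X(n)=n^{o(1)}$ by Theorem 5, and Theorem 1 gives the running time. A polynomial reduction from 3-SAT would solve it in $2^{m_0^{o(1)}}$ time, contradicting ETH. ∎

For sharp bounds we need wirings of small congestion. We obtain them from flows, as in Marx's lower bounds for treewidth [25]. Call a vertex set $W$ in a graph with $V$ vertices *routable* if one unit of flow can be sent between every pair of its vertices simultaneously, with $O(|W|\log V)$ flow through each vertex. Every graph of treewidth $w$ has a routable set of size $\Omega(w)$ [23; 25, Section 3].

**Lemma 16.** *Given a routable set $W$ with $|W|\ge m$, a wiring of $\Gamma_F$ with congestion $O(\log V)$ can be computed in deterministic polynomial time.*

*Proof.* Find the flow by linear programming, and map the vertices of $\Gamma_F$ injectively into $W$. Route each edge fractionally, sending a $1/|W|$ share through each vertex of $W$. The degrees of $\Gamma_F$ are bounded, so every vertex carries $O(\log V)$ flow. Derandomized rounding [28] selects one route per edge with congestion $O(\log V)$. Finally, shorten the routes to simple paths. ∎

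*Proof of Theorem 3.* The upper bound is Theorem 1. For the lower bound, we may assume $0<\varepsilon<\tau$. The group $G$ is itself rigid, and its Cayley graph $Y$ has the same exponent $\tau$ as $X$.

Fix a small $\eta>0$. For infinitely many $V$, the graph $Y$ has a connected subgraph $U$ with $V$ vertices and treewidth at least $V^{\tau-\eta}$. Translate it to contain the identity, and hard-wire $U$ and a routable set into a circuit.

Consider formulas with $m_0=\lfloor V^{\tau-2\eta}\rfloor$ clauses. For large $V$, the routable set has at least $m$ vertices. Lemma 16 and Proposition 10 then give a model with
$$n\le V^{1+b\eta}\,\mathrm{polylog}(V)\qquad\text{and}\qquad N\le\mathrm{poly}(V).$$
Choose $\eta$ so that $(1+b\eta)(\tau-\varepsilon)<\tau-2\eta$. An algorithm with running time $2^{O(n^{\tau-\varepsilon})}\mathrm{poly}(N)$ would now give circuits of size $2^{o(m_0)}$ for infinitely many $m_0$. This contradicts non-uniform ETH. ∎

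*Proof of Corollary 4.* The algorithm follows from Theorem 1 and the profile of $\mathbb H^d$ [3]. The boundary is a sphere of dimension at least two, so $G$ is rigid and the hardness proof of Theorem 2 applies. For the ETH bound, we construct $U$ and $W$ explicitly, using a horosphere as in [19, 2].

Place the grid $\{1,\dots,\ell\}^{d-1}$ at height one in the upper half-space model. Map each grid point to an element of $G$ that moves a fixed base point to within distance $O(1)$ of it. This map is $O(1)$-to-one, and sends adjacent grid points to elements at distance $O(1)$. All these elements have word length $O(\log\ell)$. They can be found in polynomial time by enumeration, since after conjugation the generators of $G$ are matrices with algebraic entries.

Join the images of adjacent grid points by geodesics. After translation, this gives a connected set $U$ of size $O(\ell^{d-1})$ and radius $O(\log\ell)$ containing the identity.

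A facet of the grid is routable. To connect two of its points, move to a uniformly random parallel layer, correct the other coordinates one at a time, and move back. Each grid vertex then carries $O(\ell^{d-2})$ flow. The image of the facet is thus a routable set of size $\Theta(\ell^{d-2})$ in $U$.

Take $\ell=\Theta(m^{1/(d-2)})$. Lemma 16 and Proposition 10 give a deterministic polynomial reduction with
$$n\le m_0^{(1+b\eta)(d-1)/(d-2)}\,\mathrm{polylog}(m_0).$$
As $\eta$ is arbitrary, any power of $n$ smaller than $(d-2)/(d-1)$ in the exponent would refute ETH. ∎

## A Missing Proofs of Section 3

*Proof of Lemma 6.* Let $T$ be a minimum Steiner tree. Let $x\in T$ be farthest from the cone, at distance $h$, and suppose that $h$ is large. In this proof, take a vertex of the cone nearest to $x$ as the base vertex. Multiply all weights by $a^h$, so that $x$ has weight one.

Consider a vertex $v\in B(x,a^{h/2})$. Then $(v|x)\ge h/2-O(1)$. Every vertex $y$ of the cone has $(x|y)=O(1)$ by quasiconvexity, so hyperbolicity gives $(v|y)=O(1)$. Hence the distance from $v$ to the cone is at least $|v|-O(1)\ge h/2-O(1)$. It follows that this ball contains no terminals, and that every vertex of $T$ in it has weight $\Omega(1)$.

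View $T$ as a weighted metric tree rooted at $x$. For $1\le r\le a^{h/3}$, let $f(r)$ be the number of its points at distance $r$ from $x$ along $T$. The edges containing these points lie within $\varrho$-distance $O(r)$ of $x$, so $f(r)=O(r^D)$ by (F2). All leaves of $T$ are terminals, so $f$ is nondecreasing and $f\ge2$.

Call a path of $T$ a *strand* if its inner vertices are non-terminals of degree two. By minimality, every strand is a geodesic.

Let $0<\varepsilon\le1$, and consider a point counted by $f(r)$. If $T$ does not branch beyond it before distance $(1+\varepsilon)r$, then it continues along a strand of weight at least $\varepsilon r$. By (F1), this strand has an edge of weight $\Omega(\varepsilon r)$. Different points give different edges, so (F2) allows at most $C\varepsilon^{-D}$ such points, for a constant $C$. Therefore
$$f((1+\varepsilon)r)\ge2f(r)-C\varepsilon^{-D}.$$

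Fix $\varepsilon$ with $(1+\varepsilon)^D\le5/4$, and put $f_0=\lceil2C\varepsilon^{-D}\rceil$. If $f(r)\ge f_0$, then $f((1+\varepsilon)^lr)\ge(3/2)^l$ as long as the radius stays in range. This contradicts the polynomial bound on $f$ for some $l=O(1+\log r)$. Consequently, there is a constant $\beta>0$ such that $f<f_0$ throughout $[1,a^{\beta h}]$.

So $T$ branches at fewer than $f_0$ radii in this interval. With $\Lambda=a^{\beta h/f_0}$, there is a subinterval $(r,\Lambda r)$ in which it does not branch at all. Two edge-disjoint strands cross this subinterval. By (F1), they contain vertices $u$ and $u'$, respectively, of weight $\Omega(\Lambda r)$. Both are within $\varrho$-distance $O(\Lambda r)$ of $x$, so $\mathrm{dist}(u,u')=O(1)$ by (F2).

The first strand starts at a vertex of weight $O(r)$. It therefore has $\Omega(\log\Lambda)=\Omega(h)$ edges before $u$, and all of them lie on the path of $T$ from $u$ to $u'$. Delete this part of the strand and add a geodesic from $u$ to $u'$. The result is connected and contains all terminals. For large $h$ it has fewer edges than $T$, a contradiction. ∎

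## B Missing Proofs of Section 5

*Proof of the computational claims in Proposition 10.* The construction never uses a scale near $z$ smaller than a constant multiple of $s(z)$, where the constant depends on $R$ and $\eta$. Choose a much smaller constant $\theta$, and replace $Z$ by a net $Z_0$ of local mesh $\theta s$. The count in Lemma 13 gives $|Z_0|=\mathrm{poly}(cV)$.

Replace paths by chains in $Z_0$ with steps $O(\theta s)$. Property (A) holds for chains at all scales used, with a larger $L$, and the chains it promises are found by breadth-first search. A point at a prescribed distance from a given point exists up to an error $O(\theta s)$. We may also replace $\varrho$ on $Z_0$ by any uniformly bi-Lipschitz equivalent metric with rational values. These changes affect only constants, and $\kappa$ remains independent of $R$ and $\eta$.

The remaining operations are greedy choices, colorings and searches in graphs of polynomial size. There are $O(V+\log(cV))$ rounds of detours for each arc. Thus, given $Z_0$, its metric and the rays to its points down to the required depth, the construction takes randomized polynomial time. It succeeds with probability at least $1/2$, and success can be checked.

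These data depend only on $U$, $c$, $R$ and $\eta$, so they can be hard-wired into a circuit. Repeating polynomially many times makes the failure probability smaller than the reciprocal of the number of inputs. Some fixed choice of random bits then works for all inputs.

Now suppose that $U$ has radius $O(\log(cV))$. Then $\min s\ge1/\mathrm{poly}(cV)$, so it suffices to explore $X$ to a depth $j=O(\log(cV))$. Represent the points of $Z_0$ by vertices of the orbit $Ho$ at depth $j\pm O(1)$, and their rays by geodesics from $o$. Use the weighted path metric of the subgraph of $X$ at depth at most $j+O(1)$. This subgraph contains geodesics between the representatives, so by (F1) its metric is uniformly bi-Lipschitz equivalent to $\varrho$ on them. All these data are computable in polynomial time.

In this case each random point, and each sequence of colors for an arc, is specified by $O(\log(cV))$ random bits. The congestion bound in Lemma 13 only examines $t=O(1/\eta)$ arcs at a time, and these depend on at most $3t$ such choices. We may therefore use a $3t$-wise independent sample space, which has polynomial size. Trying all of its elements makes the algorithm deterministic. ∎
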